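\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=0.9cm,topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{que}{Question}
\newtheorem*{notation}{Notation}

\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Cantor}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supt}{Supt}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\begin{center}
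\textbf{\LARGE\boldmath Thompson's group $T$ has infinite uniform spread}\\[20pt]
\begin{minipage}{0.82\textwidth}
\small Bleak, Harper and Skipper found a conjugacy class of Thompson's group $T$ that contains a generating partner for each nontrivial element. For every conjugacy class of $T$, we determine the largest $k$ such that any $k$ nontrivial elements have a common partner in the class. It is $q$ for elements of infinite order whose rotation number has denominator $q$, and $q-1$ for elements of finite order $q\geq 3$. Hence $T$ has infinite spread and infinite uniform spread, and any two nontrivial elements that are not both involutions have conjugates that generate $T$. This answers the three questions of Bleak, Harper and Skipper. We also show that every finitely generated simple vigorous group, such as Thompson's group $V$, has infinite uniform spread.
\end{minipage}
\end{center}
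\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{s:intro}

Call $\beta$ a \emph{partner} of $\alpha$ in a group $G$ if $\gen{\alpha,\beta}=G$. The \emph{spread} $s(G)$, introduced by Brenner and Wiegold \cite{BW}, is the supremum of the integers $k\geq0$ such that any $k$ nontrivial elements have a common partner. For $\zeta\in G$, let $u(G,\zeta)$ be the same supremum when the partner must be conjugate to $\zeta$. The \emph{uniform spread} is $u(G)=\sup_\zeta u(G,\zeta)$, and $G$ is \emph{$\frac32$-generated} when $s(G)\geq1$. Every nonabelian finite simple group has $u(G)\geq 1$, by Guralnick and Kantor \cite{GK}, and indeed $u(G)\geq2$, by Breuer, Guralnick and Kantor \cite{BGK}.

Far less is known for infinite groups, where the natural test cases are Thompson's groups $F<T<V$ (see \cite{CFP}). Donoven and Harper \cite{DH} proved that $s(V)\geq1$. Bleak, Donoven, Harper and Hyde \cite{BDHH} recently obtained $u(G)\geq1$ for all finitely generated simple vigorous groups $G$, a class that includes $V$ but not $T$. For $T$, Bleak, Harper and Skipper \cite{BHS} exhibited an element $\zeta$ with $u(T,\zeta)\geq1$, and showed that any two elements of infinite order have conjugates that generate $T$. They asked whether $u(T,\zeta)\geq 1$ for every $\zeta$ of infinite order, whether this holds for every $\zeta$ of order at least three, and whether $s(T)$ is infinite \cite[Questions~1--3]{BHS}. They also asked for the value of $u(T)$.

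We compute $u(T,\zeta)$ for every $\zeta$. The group $T$ acts on the circle $\Sone=\R/\Z$, and by a theorem of Ghys and Sergiescu \cite{GS} each of its elements has a finite orbit. All finite orbits of a given element have the same size, namely the denominator of its rotation number. We call this size the \emph{period} of the element. For an element of finite order, it is the order.

\begin{thm}\label{t:main}
Let $\zeta\in T$ have period $q$. Then
\[
u(T,\zeta)=\begin{cases}
q&\text{if $\zeta$ has infinite order,}\\
q-1&\text{if $\zeta$ has finite order and $q\geq3$,}\\
0&\text{if $\zeta^2=1$.}
\end{cases}
\]
\end{thm}

Since $T$ has elements of every finite order, two corollaries are immediate. Between them they answer all of the questions above.

\begin{cor}\label{c:spread}
We have $s(T)=u(T)=\infty$.
\end{cor}

\begin{cor}\label{c:pairs}
Let $\alpha,\tau\in T$ be nontrivial and not both involutions. Then $\gen{\alpha,\tau^\gamma}=T$ for some $\gamma\in T$. In particular, for all $m\geq2$ and $n\geq3$, the group $T$ is generated by an element of order $m$ and an element of order $n$, so it is a quotient of $\mathrm{PSL}_2(\Z)$.
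\end{cor}

Golan \cite{Golan} remarked in 2024 that Tarski monsters were the only infinite noncyclic groups known to have infinite spread. To our knowledge, $T$ is the first finitely presented example. The last sentence of Corollary~\ref{c:pairs} is the analogue for $T$ of \cite[Theorem~1]{BDHH}.

When $\zeta$ has infinite order, we can say exactly which finite sets have a common partner in its class. The following is a counterpart of the main theorem of \cite{Golan}, which says that in $F$ the only obstructions come from the abelianisation and from fixed points.

\begin{thm}\label{t:infinite}
Let $\zeta\in T$ have infinite order and period $q$, and let $\alpha_1,\dots,\alpha_k\in T$. Some conjugate of $\zeta$ is a common partner of $\alpha_1,\dots,\alpha_k$ if and only if there is a set $P\subseteq\Sone$ of size $q$ with $P\alpha_i\neq P$ for all $i$.
\end{thm}

This criterion is not sufficient when $\zeta$ has finite order, as the proof of Theorem~\ref{t:main} shows, and we do not know what should replace it.

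\begin{que}
For $\zeta\in T$ of finite order, which finite subsets of $T$ have a common partner in $\zeta^T$?
\end{que}

Our method for elements of infinite order adapts to Cantor space, where it answers \cite[Question~13]{BDHH}.

\begin{thm}\label{t:vigorous}
Every finitely generated simple vigorous group $G$ has $u(G)=\infty$. In particular, $s(V)=u(V)=\infty$.
\end{thm}

Here is an outline of the proof of Theorem~\ref{t:main}. We fix $\zeta$ and conjugate the given elements $\alpha_i$ simultaneously. We measure length so that a fundamental domain of $\gen\zeta$ has length one, and we arrange that each $\alpha_i$ is a translation on an arc of length slightly more than one. For $\zeta$ of infinite order there is unlimited room to do this (Proposition~\ref{p:infinite}). For $\zeta$ of order $q$ the circle has length $q$, and the sharp bound requires the arcs and their images to overlap (Proposition~\ref{p:finite}). One further conjugation then produces generating pairs (Proposition~\ref{p:perturb}). Like \cite[Proposition~3.1]{BHS}, this step plants the two generators of $F$ in different places and brings them together by conjugation. However, we make no attempt to control supports elsewhere on the circle. We rely instead on a generation criterion (Lemma~\ref{l:criterion}) based on an argument from Ghys's account \cite[Section~5.2]{Ghys} of Margulis's theorem on free subgroups. Theorem~\ref{t:vigorous} is proved in Section~\ref{s:vigorous}.

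\section{Preliminaries}\label{s:prelims}

\begin{notation}
Maps act on the right and $x^y=y^{-1}xy$. The set of points fixed by $\gamma$ is $\Fix(\gamma)$, and its complement is $\Supt(\gamma)$. An \emph{arc} is a closed arc $[x,y]$ with $x\neq y$, running forwards from its \emph{initial point} $x$. It is \emph{dyadic} if $x$ and $y$ are dyadic rationals.
\end{notation}

\subsection{Thompson-like maps and general position}

An orientation-preserving homeomorphism between dyadic arcs, or between circles of the form $\R/q\Z$, is \emph{Thompson-like} if it preserves dyadic points and is piecewise linear, with finitely many breakpoints, all dyadic, and with slopes powers of two. Thus $T$ is the group of Thompson-like homeomorphisms of $\Sone$. For $\gamma\in T$ the boundary of $\Fix(\gamma)$ is finite. For a dyadic arc $J$, let $T_J\cong F$ be the subgroup of elements of $T$ supported in $J$. The following facts can be found in \cite{CFP}.

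\begin{lemma}\label{l:standard}
Let $I$ and $J$ be dyadic arcs.
\begin{enumerate}
\item There is a Thompson-like map from $I$ onto $J$.
\item The group $T_J$ is $2$-generated and is transitive on the dyadic points in the interior of $J$.
\item Every nontrivial normal subgroup of $T_J$ contains all elements of $T_J$ that are trivial near both ends of $J$.
\item The group $T$ is simple.
\end{enumerate}
\end{lemma}

By (i), Thompson-like maps on finitely many disjoint dyadic arcs extend to a Thompson-like homeomorphism of circles, provided that their images are disjoint and occur in the same cyclic order.

\begin{lemma}\label{l:general}
Let $X\subseteq T$ be finite and let $U_1,\dots,U_r\subseteq\Sone$ be nonempty open sets. There are dyadic arcs $K_l\subseteq U_l$ such that, for $u,v\in X$, the arcs $K_lu$ and $K_mv$ are disjoint unless $l=m$ and $u$ agrees with $v$ on a neighbourhood of $K_l$.
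\end{lemma}

\begin{proof}
Choose dyadic points $z_l\in U_l$ in turn, avoiding the boundary of $\Fix(uv^{-1})$ and the points $z_mvu^{-1}$, for all $u,v\in X$ and $m<l$. If $z_lu=z_mv$, then $l=m$ and $z_l$ is an interior point of $\Fix(uv^{-1})$. Now take $K_l$ to be a sufficiently small dyadic arc around $z_l$.
\end{proof}

\subsection{A length adapted to an element}\label{ss:length}

Let $\zeta\in T$ have period $q$, and assume that $\zeta^2\neq1$. We attach to $\zeta$ an invariant open set $\Omega\subseteq\Sone$, an element $\beta\in\gen\zeta$ and a map $\pi\colon\Omega\to\R/\Z$.

Suppose that $\zeta$ has finite order, so $q\geq3$. Let $\Omega=\Sone$ and let $\beta$ be the generator of $\gen\zeta$ that sends $0$ to the next point of its orbit. A Thompson-like map $[0,0\beta]\to[0,1]$ extends to a Thompson-like homeomorphism $\psi\colon\Sone\to\R/q\Z$ with $(x\beta)\psi=x\psi+1$. Let $\pi$ be $\psi$ modulo $1$.

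Suppose that $\zeta$ has infinite order. Then $\zeta^q$ is nontrivial and has a fixed point. Let $C$ be a component of $\Supt(\zeta^q)$, and let $\beta=\zeta^{\pm q}$ move the points of $C$ forwards. The ends of $C$ lie in $\gen\zeta$-orbits of size $q$, so the stabiliser of $C$ in $\gen\zeta$ is $\gen\beta$. Let $\Omega$ be the disjoint union of $C,C\zeta,\dots,C\zeta^{q-1}$. For dyadic $z\in C$, a Thompson-like map $[z,z\beta]\to[0,1]$ extends to a homeomorphism $\psi\colon C\to\R$ with $(x\beta)\psi=x\psi+1$. Let $\pi$ be the $\zeta$-invariant map that equals $\psi$ modulo $1$ on $C$.

In both cases $\pi$ is a covering map whose fibres are the $\gen\zeta$-orbits in $\Omega$. \emph{Length} in $\Omega$ will always mean the pullback under $\pi$ of the usual length. Thus $\zeta$ preserves length, and $\beta$ moves each point of $\Omega$ forwards by $1$. Each component of $\Omega$ is a circle of length at least $3$ or a line of infinite length in both directions. The \emph{isometry} between two arcs of equal length is the map preserving length and orientation. It is Thompson-like if the arcs are dyadic.

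We say that $\alpha\in T$ \emph{translates} an arc $M\subseteq\Omega$ \emph{by} $t\in\R/\Z$ if $M\alpha\subseteq\Omega$ and $(x\alpha)\pi=x\pi+t$ for all $x\in M$. If $\eta$ is a negative power of two, then a dyadic $t\in\R/\Z$ is \emph{$\eta$-admissible} if its order is at least $1/\eta$ and its distance from $0$ exceeds $20\eta$. In that case $\eta$ is a multiple of $t$ in $\R/\Z$, and $20\eta<\frac12$. For example, $21\eta$ is $\eta$-admissible whenever $\eta\leq\frac1{64}$.

\subsection{\boldmath A generation criterion for $T$}

\begin{lemma}\label{l:criterion}
Let $H\leq T$ and let $J$ be a dyadic arc. Then $H=T$ provided that
\begin{enumerate}
\item every element of $T_J$ agrees on $J$ with an element of $H$,
\item every $H$-orbit meets the interior of $J$,
\item every orientation-preserving homeomorphism of $\Sone$ that commutes with $H$ has a fixed point.
\end{enumerate}
\end{lemma}

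\begin{proof}
By (i), (ii) and Lemma~\ref{l:standard}(ii), the closure of each $H$-orbit contains $J$. The $H$-translates of $J$ cover $\Sone$, so every orbit is dense. Hence the group $\tilde H$ of all lifts to $\R$ of elements of $H$ also has dense orbits.

We claim that each arc is mapped into the interior of $J$ by an element of $H$. The argument follows \cite[Section~5.2]{Ghys}. Call $[x,y]\subseteq\R$ \emph{small} if an element of $\tilde H$ maps it into the interior of a lift of $J$, and put
\[
x\theta=\sup\{y>x\mid [x,y]\text{ is small}\}.
\]
By (ii), $x<x\theta\leq x+1$. The map $\theta$ is nondecreasing and commutes with $\tilde H$, which contains $x\mapsto x+1$. The set of points near which $\theta$ is constant is open, $\tilde H$-invariant and not all of $\R$, so it is empty. The image of $\theta$ is $\tilde H$-invariant, hence dense, so $\theta$ has no jumps. Therefore $\theta$ is the lift of a homeomorphism of $\Sone$ that commutes with $H$. By (iii), the closed invariant set $\{x\mid x\theta=x+1\}$ is nonempty, so it is $\R$. This proves the claim.

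By (i), some nontrivial element of $H$ fixes an arc pointwise. By the claim, it has an $H$-conjugate in $T_J$. So $H\cap T_J$ is nontrivial, and it is normal in $T_J$ by (i). By Lemma~\ref{l:standard}(iii) and the claim, $H$ contains every element of $T$ that fixes an arc pointwise. These elements generate a nontrivial normal subgroup of $T$, so $H=T$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proofs}

The first proposition applies whether the order of $\zeta$ is finite or infinite.

\begin{proposition}\label{p:perturb}
Let $\zeta\in T$ with $\zeta^2\neq1$, and adopt the notation of Section~\ref{ss:length}. Let $\alpha_1,\dots,\alpha_k\in T$, let $\eta$ be a negative power of two and let $M_1,\dots,M_k\subseteq\Omega$ be dyadic arcs of length $1+20\eta$. Assume that, for each $i$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha_i$ translates $M_i$ by an $\eta$-admissible $t_i$,
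\item for each $j$, either $M_j=M_i$ or $M_j$ is disjoint from $M_i\cup M_i\alpha_i$,
\item for each $x\in\Sone\setminus\Omega$ there exists $n\in\Z$ with $x\zeta^n\alpha_i\in\Omega$.
\end{enumerate}
Then there exists $\delta\in T$ such that $\gen{\alpha_i^\delta,\zeta}=T$ for all $i$.
\end{proposition}

\begin{proof}
\emph{Step 1: the form of $\delta$.}
Let $M$ be one of the arcs $M_i$. Use length to identify $M$ with $[0,1+20\eta]$, and put
\[
W=[0,20\eta],\qquad J_s=[(4s+2)\eta,(4s+4)\eta]\quad(0\leq s\leq3).
\]
Then $W\beta$ is a final segment of $M$, disjoint from $W$. Choose $\delta_0\in T_{J_0}$ and $\delta_1\in T_{J_1}$ that generate $T_{J_0}$ once $J_1$ is identified isometrically with $J_0$. Let $\delta_2\in T_{J_2}$ and $\delta_3\in T_{J_3\beta}$ be arbitrary for now. Let $\delta$ be the product of the elements $\delta_0\delta_1\delta_2\delta_3$ over the distinct arcs $M$, which are disjoint by (b).

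Fix $i$, drop it from the notation, and write
\[
\mu=\alpha^\delta,\qquad H=\gen{\mu,\zeta},\qquad \kappa=\mu\beta\mu^{-1}\beta^{-1}\in H.
\]
The arcs $W\alpha$ and $W\beta\alpha$ project under $\pi$ to $W\pi+t$, which is disjoint from $W\pi$. Together with (b), this shows that $\delta$ fixes both arcs pointwise. Also, $\alpha$ preserves length on $M$, so $x\alpha\beta=x\beta\alpha$ for $x\in W$. Hence, for $x\in W$, we have $x\mu=x\delta^{-1}\alpha$ and $x\kappa=x\delta^{-1}\beta\delta\beta^{-1}$. That is,
\begin{equation}\label{e:kappa}
\kappa\ \text{ agrees on $W$ with }\ (\delta_0\delta_1\delta_2)^{-1}\,\delta_3^{\beta^{-1}}.
\end{equation}
We will apply Lemma~\ref{l:criterion} with $J=J_0$.

\medskip\noindent\emph{Step 2: conditions \textup{(i)} and \textup{(ii)}.}
Call a map on an arc \emph{realised} if it is the restriction of an element of $H$. Let $I$ be an arc of length $2\eta$ in $M$ or in $M\alpha$. We claim that $\delta|_I$ is realised. If $I$ meets $J_s$ with $s\leq2$, then $I\subseteq W$ and $I$ misses the interiors of the other three arcs $J_{s'}$, so $\delta|_I=\kappa^{-1}|_I$ by \eqref{e:kappa}. Similarly, if $I$ meets $J_3\beta$, then $\delta|_I=\kappa^\beta|_I$. Otherwise $\delta|_I$ is the identity, by (b). This proves the claim. Consequently, for $I\subseteq M$ of length $2\eta$, the isometry
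\[
\alpha|_I=(\delta|_I)\,\mu\,(\delta|_{I\alpha})^{-1}
\]
is realised.

Every arc of length $2\eta$ in $\Omega$ is moved into $M$ by a power of $\zeta$, and two such arcs with the same projection differ by a power of $\zeta$. So the isometry between two such arcs is realised whenever their projections differ by a multiple of $t$, and in particular whenever they differ by a multiple of $\eta$.

Thus $\delta_0|_{J_0}$, $\delta_1|_{J_1}$ and the isometry $J_1\to J_0$ are all realised, which gives (i). Each point of $\Omega$ is interior to an arc of length $2\eta$ whose projection differs from $J_0\pi$ by a multiple of $\eta$, so its orbit meets the interior of $J_0$. If $x\notin\Omega$ and $n$ is as in (c), then $x\zeta^n\mu=x\zeta^n\alpha\delta\in\Omega$. This gives (ii).

\medskip\noindent\emph{Step 3: the choice of $\delta_2$ and $\delta_3$.}
We use these elements to give $\kappa$ features that a commuting homeomorphism has to respect. Let $\bar\mu$ and $\bar\kappa$ be the elements $\mu$ and $\kappa$ obtained when every $\delta_2$ and $\delta_3$ is trivial. If $\eps$ is the product of all the elements $\delta_2\delta_3$, then $\mu=\bar\mu^{\eps}$, and expanding gives
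\begin{equation}\label{e:expand}
\kappa=\rho\,\bar\kappa,\qquad \rho=(\eps^{-1})^{u_1}\,\eps^{u_2}\,(\eps^{-1})^{u_3}\,\eps^{u_4},
\end{equation}
where
\[
u_1=1,\qquad u_2=\bar\mu^{-1},\qquad u_3=\beta^{-1}\bar\mu^{-1},\qquad u_4=\bar\mu\beta^{-1}\bar\mu^{-1}=\beta^{-1}\bar\kappa^{-1}.
\]
Let $X$ consist of $\beta^{-1}$ and the elements $u_s$ and $u_s\bar\kappa$, for all $s$ and all $i$. Apply Lemma~\ref{l:general} to $X$ and the interiors of the arcs $J_2$ and $J_3\beta$, for all the distinct arcs $M$, to obtain $K_1,\dots,K_r$. Choose distinct integers $n_1,\dots,n_r$ that exceed the number of components of $\Supt(\bar\kappa)$ for every $i$. Choose $\eps_l\in T_{K_l}$ whose support is dense in $K_l$ and has exactly $n_l$ components, on each of which $\eps_l$ moves points forwards. Take $\eps_1,\dots,\eps_r$ as the elements $\delta_2$ and $\delta_3$. This completes the definition of $\delta$.

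Fix $i$ again. An \emph{$n$-chain} is an arc that is a component of the closure of $\Supt(\kappa)$ and contains exactly $n$ components of $\Supt(\kappa)$. It is \emph{positive} if $\kappa$ moves the points of all of these components forwards, and \emph{negative} if it moves them all backwards. We claim that
\begin{equation}\label{e:chains}
\begin{gathered}
\text{every negative $n_l$-chain is $K_lu_1$ or $K_lu_3$,}\\
\text{every positive $n_l$-chain is $K_lu_2$ or $K_lu_4$.}
\end{gathered}
\end{equation}
Any two of the arcs $K_lu_s$ are equal or disjoint, and $\kappa=\bar\kappa$ outside their union. The element $\rho$ preserves $K=K_lu_s$ and acts on it as $(\eps_l^{u_s})^e$, where $e$ is the sum of $(-1)^{s'}$ over those $s'$ with $K_lu_{s'}=K$. Since $u_s,u_s\bar\kappa\in X$, either $K\bar\kappa\cap K=\emptyset$ or $\bar\kappa$ is trivial on a neighbourhood of $K$. In the first case, $K$ lies in both $\Supt(\kappa)$ and $\Supt(\bar\kappa)$. In the second, $\kappa$ is trivial on $K$ if $e=0$, and otherwise $K$ is an $n_l$-chain with the sign of $e$. Away from arcs of the second kind, $\Supt(\kappa)$ coincides with $\Supt(\bar\kappa)$, which has too few components to supply an $n_l$-chain. As the $n_l$ are distinct, \eqref{e:chains} follows.

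\medskip\noindent\emph{Step 4: condition \textup{(iii)}.}
Suppose that $\theta$ is an orientation-preserving homeomorphism without fixed points that commutes with $H$. For each $n$, it permutes the positive $n$-chains and permutes the negative $n$-chains, and it preserves none of them.

Let $K_l\subseteq J_2$ and $K_m\subseteq J_3\beta$ be the arcs chosen in $M$. By \eqref{e:kappa}, $K_l=K_lu_1$ is a negative $n_l$-chain and $K_m\beta^{-1}$ is a positive $n_m$-chain. Also by \eqref{e:kappa}, $\bar\kappa$ is trivial on $J_3$, so $K_m\beta^{-1}=K_mu_4$. Hence \eqref{e:chains} forces $K_l\theta=K_lu_3$ and $K_m\beta^{-1}\theta=K_mu_2$. If $x\in J_2$ and $y\in J_3$ are the initial points of $K_l$ and $K_m\beta^{-1}$, then
\[
x\theta=x\beta^{-1}\bar\mu^{-1},\qquad y\theta=y\beta\bar\mu^{-1}.
\]
By the choice of $K_1,\dots,K_r$, no element of $X$ maps an end of one of these arcs into the interior of one of them. So $\eps$ fixes $x\theta$, $y\theta$, $x\beta^{-1}$ and $y\beta$, and therefore $x\theta\mu=x\beta^{-1}$ and $y\theta\mu=y\beta$. Since $\delta$ fixes $x$ and $y$, we also have $x\mu=x\alpha$ and $y\mu=y\alpha$. As $\theta$ commutes with $\mu$ and $\beta$, we obtain
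\[
(x\alpha,\ y\alpha,\ x\alpha\beta)\,\theta=(x\beta^{-1},\ y\beta,\ x).
\]
The triple $(x\alpha,y\alpha,x\alpha\beta)$ is positively ordered, being the image of $(x,y,x\beta)$ under $\alpha$. On the other hand, $x\beta^{-1}$, $x$, $y\beta$ occur in this order along a forward path in $\Omega$ of length less than $3$, and such a path is an arc. So the triple on the right is negatively ordered, which is a contradiction. Lemma~\ref{l:criterion} now gives $H=T$.
\end{proof}

It remains to conjugate the given elements so that (a)--(c) hold. We start with $\zeta$ of infinite order.

\begin{proposition}\label{p:infinite}
Let $\zeta\in T$ have infinite order and period $q$. Let $\alpha_1,\dots,\alpha_k\in T$, and assume that some $P\subseteq\Sone$ of size $q$ satisfies $P\alpha_i\neq P$ for all $i$. Then some conjugate of $\zeta$ is a common partner of $\alpha_1,\dots,\alpha_k$.
\end{proposition}

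\begin{proof}
Write $P=\{p_1,\dots,p_q\}$ in cyclic order, and for each $i$ fix $j(i)$ with $p_{j(i)}\alpha_i\notin P$. By Lemma~\ref{l:general}, there are dyadic arcs $I_i\subseteq\Supt(\alpha_i)\setminus(P\cup P\alpha_i^{-1})$ such that the $2k$ arcs $I_i$ and $I_i\alpha_i$ are disjoint. Choose disjoint dyadic arcs $P_j$ around the points $p_j$ that miss these $2k$ arcs and are so small that each $P_{j(i)}\alpha_i$ misses $P_1\cup\dots\cup P_q$.

The set $\Sone\setminus\Omega$ has $q$ components $Q_1,\dots,Q_q$, listed in cyclic order. Each is an arc or a point, and $\gen\zeta$ permutes them transitively. Let $\eta=\frac1{64}$. The components of $\Omega$ have infinite length, so we can choose $2k$ disjoint arcs $M_i,M_i'\subseteq\Omega$ of length $1+20\eta$, whose initial points project to $0$ and $21\eta$ respectively, such that the correspondence
\[
P_j\mapsto Q_j,\qquad I_i\mapsto M_i,\qquad I_i\alpha_i\mapsto M_i'
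\]
preserves cyclic order. Enlarge the $Q_j$ to disjoint dyadic arcs $Q_j^+$ that miss all the $M_i$ and $M_i'$. Let $\tau_i\colon M_i\to M_i'$ be the isometry.

There exists $\gamma\in T$ with $P_j\gamma=Q_j^+$ and $I_i\gamma=M_i$ whose restriction to $I_i\alpha_i$ is $\alpha_i^{-1}(\gamma|_{I_i})\tau_i$. Then $\alpha_i^\gamma$ agrees with $\tau_i$ on $M_i$, so the elements $\alpha_i^\gamma$ satisfy (a) and (b) of Proposition~\ref{p:perturb}. They also satisfy (c), since a power of $\zeta$ moves any given point outside $\Omega$ into $Q_{j(i)}$, and $Q_{j(i)}\alpha_i^\gamma\subseteq P_{j(i)}\alpha_i\gamma\subseteq\Omega$. If $\delta$ is the element given by that proposition, then $\zeta^{(\gamma\delta)^{-1}}$ is a common partner.
\end{proof}

When $\zeta$ has order $q$, an arc of length more than one and its images under $q-1$ elements cannot all be disjoint if these elements are to be translations. The next proof gains the necessary room by letting some of them overlap.

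\begin{proposition}\label{p:finite}
Let $\zeta\in T$ have finite order $q\geq3$, and let $\alpha_1,\dots,\alpha_k\in T$ be nontrivial, where $1\leq k\leq q-1$. Then some conjugate of $\zeta$ is a common partner of $\alpha_1,\dots,\alpha_k$.
\end{proposition}

\begin{proof}
A partner of a power of $\alpha_i$ is a partner of $\alpha_i$. So we may assume that each $\alpha_i$ of infinite order has a fixed point and, after discarding some elements, that no $\alpha_i$ is a power of another. Those of finite order have no fixed points. Number the elements so that $\alpha_1,\dots,\alpha_m$ consist of all those of finite order together with one of infinite order, if there is one, which we take to be $\alpha_1$. Put $\alpha_0=1$. For $i>m$, invert $\alpha_i$ if necessary so that it moves the points of a component $(c_i,d_i)$ of its support forwards.

We will construct a Thompson-like homeomorphism $\phi\colon\Sone\to\R/q\Z$ that makes $\alpha_1,\dots,\alpha_m$ translations on a common arc, and makes each remaining $\alpha_i$ a translation on an arc near $c_i$.

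\medskip\noindent\emph{Step 1: a base point.}
Call a dyadic point \emph{generic} if it does not lie in the boundary of $\Fix(w)$ for any product $w$ of four elements of $\{\alpha_0^{\pm1},\dots,\alpha_m^{\pm1}\}$. All but finitely many dyadic points are generic. We choose a generic point $a$ as follows.
\begin{enumerate}[label=(\Alph*)]
\item Suppose that some $g=\alpha_l\alpha_j^{-1}$, with $0\leq j,l\leq m$ and $j\neq l$, has a fixed point. If $\alpha_1$ has infinite order, take $g=\alpha_1$. As $g\neq1$, after swapping $j$ and $l$ if necessary, $g$ moves the points of a component $(c,d)$ of its support forwards. Choose $a\in(c,d)$ so close to $c$ that none of the arcs $[a,ag]\alpha_h$, for $0\leq h\leq m$, contains $c$ or any $c_i$.
\item Otherwise, every $\alpha_i$ has finite order and $m=k$. For every $x$ the points $x\alpha_0,\dots,x\alpha_k$ are distinct, so their cyclic order does not depend on $x$. Renumber so that it is the order written. If $k\geq2$, choose $a$ with $a\alpha_1^2\neq a\alpha_2$, which is possible as $\alpha_2\neq\alpha_1^2$. If $k=1$, choose any generic $a$.
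\end{enumerate}
In both cases $a\alpha_j\neq a$ for $1\leq j\leq m$.

\medskip\noindent\emph{Step 2: a base arc.}
Let $R\subseteq\{0,\dots,m\}$ contain one index for each of the distinct points $a\alpha_j$, so that $0\in R$. Put $r=|R|$ and $p=r+k-m$, and note that $p\leq k+1\leq q$. We claim that there are a dyadic arc $A=[a,b]$ and $\sigma\in T$ with $a\sigma=b$ such that
\begin{enumerate}[label=(\arabic*)]
\item each of $\alpha_1,\dots,\alpha_m$ agrees on a neighbourhood of $A$ with some $\alpha_j$, where $j\in R\setminus\{0\}$;
\item the arcs $A\alpha_j$, for $j\in R$, have disjoint interiors, do not cover $\Sone$ and contain no $c_i$;
\item if $b\alpha_j=a\alpha_l$ with $j,l\in R$, then $\sigma\alpha_j$ agrees with $\alpha_l$ near $a$;
\item if $p=q$, then $b\alpha_j=a\alpha_l$ for some $j,l\in R$.
\end{enumerate}
If $p<q$, take $b$ just after $a$, so close that the arcs in (2) are disjoint and contain no $c_i$, and take any $\sigma$ with $a\sigma=b$. Then (3) and (4) are vacuous, and (1) holds for $b$ close enough to $a$ because $a$ is generic.

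If $p=q$, then $R=\{0,\dots,m\}$ and $k=q-1\geq2$. Let $b$ be the first point after $a$ of the form $a\alpha_l\alpha_j^{-1}$ with $j\neq l$, and let $\sigma$ be a corresponding element $\alpha_l\alpha_j^{-1}$. Then (1) and (4) are clear, and (3) holds because $a$ is generic. The arcs $A\alpha_j$ have distinct initial points, and by the choice of $b$ none contains the initial point of another in its interior. So their interiors are disjoint. In case (A) we have $A\subseteq[a,ag]$, which gives the rest of (2). In case (B), if the arcs covered $\Sone$, then $b=a\alpha_1$ and $b\alpha_1=a\alpha_2$, contrary to the choice of $a$. This proves the claim.

\medskip\noindent\emph{Step 3: the lengths.}
List the arcs in (2) in cyclic order as $A_0=A,A_1,\dots,A_{r-1}$, and put $A_r=A_0$. Call $h\in\{0,\dots,r-1\}$ a \emph{junction} if $A_h$ ends where $A_{h+1}$ begins, and a \emph{gap} otherwise. For a gap $h$, let $\nu_h$ be the number of $i>m$ for which $c_i$ lies between $A_h$ and $A_{h+1}$. Consider real numbers $\lambda\in(\frac23,1)$ and $0=s_0<s_1<\dots<s_r=q$ satisfying
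\begin{equation}\label{e:lengths}
s_{h+1}-s_h=\lambda\ \text{ for junctions $h$},\qquad s_{h+1}-s_h>1+\nu_h\ \text{ for gaps $h$}.
\end{equation}
If there are $e$ junctions, then the right-hand sides sum to $p-e(1-\lambda)$, which is less than $q$ by (4). By (2) there is a gap, so solutions exist for every $\lambda$.

Take as coordinates $\lambda$ and the differences $s_{h+1}-s_h$ for all gaps but one. The solutions then form a nonempty open subset of a Euclidean space, and each $s_h$ is an affine function with integer coefficients. For $0<h<r$ this function is not constant. Indeed, if there is a gap less than $h$ and a gap at least $h$, then length can be transferred between them, and otherwise $s_h=h\lambda$ or $s_h=q-(r-h)\lambda$. Hence there is a solution in which $s_1,\dots,s_{r-1}$ are all irrational.

Choose a power of two $\eta\leq\frac1{64}$ so small that these $r-1$ numbers are at distance more than $20\eta$ from $\Z$ and
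\begin{equation}\label{e:room}
s_{h+1}-s_h>(1+\nu_h)(1+62\eta)\ \text{ for gaps $h$}.
\end{equation}
Now replace the solution by a nearby one with dyadic coordinates. If it is near enough, then \eqref{e:room} still holds and $s_1,\dots,s_{r-1}$ are $\eta$-admissible modulo $1$. Put $L=1+20\eta$, and note that $0<L-\lambda<\lambda$.

\medskip\noindent\emph{Step 4: the map $\phi$.}
Choose a dyadic $a'\in(a,b)$, and put $b'=a'\sigma$ and $M=[a,b']$. Take $a'$ so close to $a$ that the agreements in (1) hold on $M$, those in (3) hold on $[a,a']$, and for each gap $h$, with $A_h=A\alpha_j$, the arc $[b,b']\alpha_j$ stops short of $A_{h+1}$ and contains no $c_i$. Let $\phi_0\colon A\to[0,\lambda]$ be a Thompson-like map with $a'\phi_0=L-\lambda$. Extend it to $\phi_0\colon M\to[0,L]$ by setting $(x\sigma)\phi_0=x\phi_0+\lambda$ for $x\in[a,a']$. For $j\in R$, with $A_h=A\alpha_j$, define $\phi$ on $M\alpha_j$ by
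\begin{equation}\label{e:phi}
(x\alpha_j)\phi=x\phi_0+s_h\qquad(x\in M).
\end{equation}
These arcs overlap only at junctions. If $h$ is a junction and $A_{h+1}=A\alpha_l$, then the overlap consists of the points $x\sigma\alpha_j=x\alpha_l$ with $x\in[a,a']$. The two definitions there are $x\phi_0+\lambda+s_h$ and $x\phi_0+s_{h+1}$, which agree by \eqref{e:lengths}.

For each gap $h$, the map $\phi$ is still undefined on an open arc $O_h$, which must be sent onto $(s_h+L,s_{h+1})$. Let $t=21\eta$ and let $N$ be least with $(N-1)t\geq L$, so that $Nt<1+62\eta$. For each $i>m$ in turn, choose a dyadic $v_i\in(c_i,d_i)$ so close to $c_i$ that $V_i=[v_i,v_i\alpha_i^N]$ lies in the same $O_h$ as $c_i$, contains no $c_j$ and misses the arcs $V_j$ already chosen. By \eqref{e:room}, the interval $(s_h+L,s_{h+1})$ contains $\nu_h$ disjoint dyadic arcs of length $Nt$. Let $\phi$ send the arcs $V_i\subseteq O_h$ onto these in order, so that
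\[
(x\alpha_i)\phi=x\phi+t\qquad(x\in[v_i,v_i\alpha_i^{N-1}]).
\]
To do so, choose a Thompson-like map on $[v_i,v_i\alpha_i]$ and extend it by this formula. Finally, use Lemma~\ref{l:standard}(i) to extend $\phi$ to a Thompson-like homeomorphism $\Sone\to\R/q\Z$.

Let $\gamma=\phi\psi^{-1}\in T$, with $\psi$ as in Section~\ref{ss:length}. For $i\leq m$, put $M_i=M\gamma$. By (1) and \eqref{e:phi}, $\alpha_i^\gamma$ translates $M_i$ by one of $s_1,\dots,s_{r-1}$. For $i>m$, let $M_i$ be the initial segment of $V_i\gamma$ of length $L$. Then $\alpha_i^\gamma$ translates $M_i$ by $t$, and $M_i\alpha_i^\gamma\subseteq V_i\gamma$. So (a) of Proposition~\ref{p:perturb} holds for the elements $\alpha_i^\gamma$. Condition (b) holds because the $V_i$ are disjoint from each other and from the arcs $M\alpha_j$ with $j\leq m$, and (c) is vacuous. If $\delta$ is the resulting element, then $\zeta^{(\gamma\delta)^{-1}}$ is a common partner.
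\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:infinite}]
The group $T$ has no finite orbit on $\Sone$. So if $\gen{\alpha,\zeta^\gamma}=T$, then $\alpha$ preserves no finite orbit of $\zeta^\gamma$. With Proposition~\ref{p:infinite}, this proves Theorem~\ref{t:infinite}.

Let $\zeta$ have infinite order. Given nontrivial $\alpha_1,\dots,\alpha_q$, Lemma~\ref{l:general} provides $p_i\in\Supt(\alpha_i)$ such that the $2q$ points $p_i$ and $p_i\alpha_i$ are distinct. Proposition~\ref{p:infinite} applies to $P=\{p_1,\dots,p_q\}$, so $u(T,\zeta)\geq q$. Conversely, take $q+1$ nontrivial elements with disjoint supports. A finite orbit of any $\zeta^\gamma$ misses one of these supports, so $u(T,\zeta)\leq q$.

Let $\zeta$ have finite order $q\geq3$. Proposition~\ref{p:finite} gives $u(T,\zeta)\geq q-1$. Take $q$ nontrivial elements with disjoint supports, and a point outside all of the supports. The orbit of this point under any $\zeta^\gamma$ has size $q$, so it misses one of the supports. Hence $u(T,\zeta)\leq q-1$.

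Finally, if $\zeta^2=1$, then an involution and a conjugate of $\zeta$ generate a cyclic or dihedral group, so $u(T,\zeta)=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:vigorous}}\label{s:vigorous}

Let $G$ be a group of homeomorphisms of Cantor space $\Cantor$, and write $G_U$ for the subgroup of elements supported in $U$. The group $G$ is \emph{vigorous} if, whenever $B$ and $C$ are nonempty proper clopen subsets of a clopen set $U$, some $g\in G_U$ satisfies $Bg\subseteq C$. We need two consequences of the work of Bleak, Elliott and Hyde \cite{BEH}; see also \cite[Sections~2.1 and~2.2]{BDHH}.

\begin{lemma}\label{l:vigorous}
Let $G$ be finitely generated, simple and vigorous.
\begin{enumerate}
\item If $U$ is a nonempty proper clopen set, then $G_U$ is finitely generated and simple.
\item Let $U_1,\dots,U_n$ be disjoint nonempty clopen sets that do not cover $\Cantor$. Let $g_1,\dots,g_n\in G$ be such that the sets $U_ig_i$ are also disjoint and do not cover $\Cantor$. Then some $g\in G$ agrees with $g_i$ on $U_i$ for all $i$.
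\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Proposition~5.4]{BEH}. For (ii), disjoint union induces a well-defined addition on the $G$-orbits of nonempty proper clopen sets \cite[Proposition~5.8]{BEH}. So some $g_0\in G$ maps $\bigcup U_i$ onto $\bigcup U_ig_i$. Let $U_0=\Cantor\setminus\bigcup U_i$. Then the maps $g_i|_{U_i}$, for $0\leq i\leq n$, fit together to give a homeomorphism. By \cite[Theorem~4.18]{BEH}, $G$ is \emph{approximately full}, which means that any such homeomorphism agrees with an element of $G$ outside any one prescribed piece. Take this piece to be $U_0$.
\end{proof}

The proof below follows that of Proposition~\ref{p:infinite}. To compress large sets, we merge their pieces two at a time, as one does for a synchronising automaton.

\begin{proof}[Proof of Theorem~\ref{t:vigorous}]
Fix $k\geq2$. Choose $q\geq2$ and a partition $\Z/q\Z=E_1\sqcup\dots\sqcup E_k$ with $E_i-E_i=\Z/q\Z$ for all $i$. This is possible for large $q$. Indeed, for each $e\neq0$ there are at least $q/3$ disjoint pairs $\{j,j+e\}$, so a uniformly random partition fails with probability at most $kq(1-k^{-2})^{q/3}$.

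\medskip\noindent\emph{Step 1: the element $\zeta$.}
Partition $\Cantor$ into $2q$ nonempty clopen sets $A_j$ and $B_j$, indexed by $j\in\Z/q\Z$. By vigour and Lemma~\ref{l:vigorous}(ii), there exists $\zeta\in G$ with $A_j\zeta\subsetneq A_{j+1}$ and $B_{j+1}\zeta^{-1}\subsetneq B_j$ for all $j$. We will show that $u(G,\zeta)\geq k$.

Put $A=\bigcup A_j$, $B=\bigcup B_j$ and $D=A\setminus A\zeta$, so that $D\zeta^{-1}=B\setminus B\zeta^{-1}$. Then $D$ meets every $A_j$ and $D\zeta^{-1}$ meets every $B_j$. Let $f_1,\dots,f_d$ generate $G_D$, and put
\[
N=2kd+1,\qquad A_j^*=A_j\cap A\zeta^N,\qquad B_j^*=B_j\cap B\zeta^{-N}.
\]
The sets $A_j^*$, $B_j^*$ and $D\zeta^n$, for $-N\leq n<N$, are nonempty and pairwise disjoint.

\medskip\noindent\emph{Step 2: the conjugation.}
Let $\alpha_1,\dots,\alpha_k\in G$ be nontrivial. The proof of Lemma~\ref{l:general} applies in $\Cantor$, with clopen sets in place of arcs, because finite sets and boundaries of closed sets are nowhere dense. Use it with $X=\{1,\alpha_1,\dots,\alpha_k\}$ to choose nonempty clopen subsets $P_j$, $Q_j$ (for $j\in E_i$) and $U_{il}$ (for $1\leq l\leq d$) of $\Supt(\alpha_i)$, simultaneously for all $i$. After shrinking these sets, we may assume that their images under $X$ do not cover $\Cantor$. By vigour, we may also assume that $P_j$, $Q_j$ and $U_{il}$ lie in the $G$-orbits of $A_j^*$, $B_j^*$ and $D$, respectively. Write $U_{il}=Dg_{il}$, and label the integers $1,\dots,2kd$ as $n_{il}$ and $n_{il}'$.

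By vigour and Lemma~\ref{l:vigorous}(ii), there exists $\gamma\in G$ that
\begin{itemize}
\item maps $P_j$ onto $A_j^*$ and $Q_j$ onto $B_j^*$,
\item maps each $P_j\alpha_i\neq P_j$ into $D\cap A_0$ and each $Q_j\alpha_i\neq Q_j$ into $D\zeta^{-1}\cap B_0$,
\item agrees with $g_{il}^{-1}\zeta^{n_{il}}$ on $U_{il}$ and with $\alpha_i^{-1}g_{il}^{-1}f_l\zeta^{n_{il}'}$ on $U_{il}\alpha_i$.
\end{itemize}
(The prescribed images miss $D\zeta^{-2}$, so they do not cover $\Cantor$.) Fix $i$, and put $\mu=\alpha_i^\gamma$ and $H=\gen{\mu,\zeta}$. It suffices to prove that $H=G$. Since $\zeta^{n_{il}}\mu\zeta^{-n_{il}'}$ agrees with $f_l$ on $D$, every element of $G_D$ agrees on $D$ with an element of $H$.

\medskip\noindent\emph{Step 3: compression.}
For each $j$, the element $\mu$ either preserves $A_j^*$ or maps it into $D\cap A_0$, and the latter holds for $j\in E_i$. Suppose that $Y\subseteq A$ meets exactly $r\geq2$ of the sets $A_j$. Since $E_i-E_i=\Z/q\Z$, there exists $n\geq N$ such that $Y\zeta^n$ lies in the union of $r$ of the sets $A_j^*$, at least two of which have $j\in E_i$. Then $Y\zeta^n\mu\subseteq A$ meets fewer than $r$ of the sets $A_j$. By induction, some element of $H$ maps $A$ into a single $A_j$, and a further element $\zeta^n\mu$ maps this into $D\cap A_0$. So there exists $g\in H$ with $Ag\subsetneq D$. The same argument with negative powers of $\zeta$ maps $B$ into $D\zeta^{-1}\cap B_0$, so there exists $h\in H$ with $Bh\subsetneq D$.

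\medskip\noindent\emph{Step 4: generation.}
Choose $f\in H$ that agrees on $D$ with a nontrivial element of $G_{D\setminus Bh}$. Then $f^{h^{-1}}$ is supported in $A$, so $f^{h^{-1}g}$ is a nontrivial element of $H\cap G_D$. This subgroup is normal in the simple group $G_D$ by Step~2, so $G_D\leq H$.

Now let $w\in G$ fix a nonempty open set $U$ pointwise. One of $Ug$ and $Uh$ meets $D$, and some element of $G_D$ maps $Bh$ into this intersection. Thus an $H$-conjugate of $w$ fixes $B$ pointwise, and its conjugate by $g$ lies in $G_D$. Hence $w\in H$. Such elements $w$ generate a nontrivial normal subgroup of $G$, so $H=G$.
\end{proof}

\end{document}
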